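\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mm}{\mathcal{M}}

\title{A direct proof of the width bound for Lagrangian 2--tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Charette's theorem that the relative Gromov width of a
Lagrangian 2--torus is at most twice its displacement energy. The pearl complex
and Floer homology are replaced by a single one-dimensional space of perturbed
holomorphic discs through a given point. This space has to bubble, and an index
count forces one of the bubbles through the point.
\end{abstract}

\maketitle

\section{Introduction}

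This note gives a direct proof of a theorem of Charette \cite{Cha15}, which bounds
the size of a symplectic ball centred on a Lagrangian 2--torus by the energy needed
to displace the torus. The original proof constructs Lagrangian quantum homology
and Floer homology for orientable surfaces, together with a product, a module
structure and a PSS isomorphism. The proof below needs none of these, and it uses
no gluing theorem.

Let $L$ be a closed Lagrangian in $(M^{2n},\omega)$ and let $B(r)\subset\C^n$ be the
open ball of radius $r$. A symplectic embedding $e\colon B(r)\to M$ is
\emph{relative to $L$} if $e^{-1}(L)=B(r)\cap\R^n$. The relative Gromov width is
\[
w_G(L):=\sup\{\pi r^2 \mid B(r)\text{ embeds symplectically in $M$ relative to }L\}.
\]
For a compactly supported Hamiltonian $H\colon[0,1]\times M\to\R$ with flow
$\phi^t_H$, put $\|H\|:=\int_0^1(\max H_t-\min H_t)\,dt$. The displacement energy is
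\[
E(L):=\inf\{\|H\| \mid \phi^1_H(L)\cap L=\emptyset\}\in[0,\infty].
\]

\begin{mainthm}[Charette]\label{thm:main}
Every Lagrangian 2--torus $L$ in a tame symplectic four-manifold satisfies
$w_G(L)\le 2E(L)$.
\end{mainthm}

The width was introduced by Barraud--Cornea \cite{BC06,BC07}. For monotone
Lagrangians the same inequality comes from Floer theory, through work of Albers
\cite{Al}, Biran--Cornea \cite{BiC} and Charette \cite{Cha12}. In the Liouville
setting, the bound $4E(L)$ is due to Borman--McLean \cite{BM} for orientable
Lagrangians of non-positive curvature. Faisal--Li \cite{FL} recently obtained it by
string topology for aspherical spin Lagrangians when $c_1=0$. Some hypothesis on
$L$ is necessary, since Dimitroglou Rizell \cite{DR} found displaceable Lagrangians
of infinite width. We know of no earlier proof of Theorem~\ref{thm:main} other than
the one in \cite{Cha15}.

Our tool is Gromov's perturbed Cauchy--Riemann equation \cite{Gr}, in the form used
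by Oh \cite{Oh97} to reprove Chekanov's theorem. Usher \cite{Us} and Oh \cite{Oh18}
adapted it to displacement from an open set, and our point constraint is the one in
\cite{Oh18}. Those arguments work below the least area of a holomorphic curve,
where nothing bubbles. Here bubbling does occur, and the step we add is an index
count that locates a bubble. Index arguments for Gromov's equation go back to
Polterovich \cite{Po}. Discs through every point also arise in the much more
general programmes of Fukaya \cite{Fu} and Cornea--Lalonde \cite{CL}. From
\cite{Cha15} we keep one idea, that generic $J$-holomorphic discs on an orientable
Lagrangian surface have Maslov index at least two. We reprove this in
Lemma~\ref{lem:index}, using Lazzarini's decomposition theorem \cite{Laz} as
Charette does.

By a \emph{$J$-curve} we mean a non-constant $J$-holomorphic sphere, or a
non-constant $J$-holomorphic disc with boundary on $L$. We write $\mu$ for the
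Maslov index, with $\mu=2c_1$ on spheres. A tame almost complex structure $J$ is
called \emph{positive} if every $J$-curve has $\mu\ge2$. The next proposition takes
the place of all the algebraic structures. It holds in every dimension.

\begin{prop}\label{prop:main}
Let $L$ be a closed Lagrangian in a tame symplectic manifold, $J$ a positive almost
complex structure and $H$ a Hamiltonian with vector field $X_t$. For every
$p\in L$ and all $R,\epsilon>0$, at least one of the following holds.
\begin{itemize}
\item[(a)] Some $J$-curve of area at most $\|H\|+\epsilon$ passes through $p$.
\item[(b)] There is a map $u\colon[-R,R]\times[0,1]\to M$ with $u(s,0),u(s,1)\in L$
and $u(0,0)=p$, such that $\partial_su+J(\partial_tu-X_t(u))=0$ and
\[
E_R(u):=\int_{-R}^R\int_0^1\omega(\partial_su,J\partial_su)\,dt\,ds\le\|H\|+\epsilon .
\]
\end{itemize}
\end{prop}

The idea is the following. If (b) fails, the perturbed discs of class zero with a
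marked point at $p$ form a 1--manifold with exactly one boundary point, so they
bubble. The bubbles leave behind a disc of Maslov index at most $-2$. In a generic
one-parameter family no such disc has its marked point at $p$. Hence $p$ lies on a
bubble.

This is carried out in \S\ref{sec:discs}. In \S\ref{sec:proof} we exclude (b) when
$H$ displaces $L$, and deduce Theorem~\ref{thm:main}.

\begin{rem}
The dimension and the orientability of $L$ are used only in Lemma~\ref{lem:index},
to produce a positive $J$. No other property of the torus is used.
\end{rem}

\section{Perturbed discs and the proof of Proposition \ref{prop:main}}\label{sec:discs}

\subsection{Preliminaries}

Tameness of $(M,\omega)$ provides a complete metric, with bounded curvature and
injectivity radius bounded below, for which $\omega$ is bounded and some almost
complex structure $J$ satisfies
\[
\omega(\xi,J\xi)\ge c|\xi|^2\qquad\text{for a constant }c>0 .
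\]
We fix this metric and call every such $J$ \emph{tame}. A tame $J$ is bounded. Our
sign convention is $\omega(X_t,\cdot)=-dH_t$. The closed unit disc is denoted by
$D$, and $\omega(u)$ is the symplectic area of $u$. Both $\omega$ and $\mu$ are
homomorphisms on $H_2(M,L)$.

A $J$-curve $u$ is \emph{simple} if the points $z$ with $du(z)\neq0$ and
$u^{-1}(u(z))=\{z\}$ are dense. We use two standard facts.

\smallskip\noindent\textbf{Transversality} (\cite[\S3.2]{MS}; the proof is the same
for discs). Let $J'$ be tame and let $U\subset M$ be open. There is a tame $J$,
equal to $J'$ outside $U$, for which the simple parametrized $J$-curves meeting $U$
form a manifold. Its dimension is $n+\mu$ near a disc and $2n+\mu$ near a sphere.
(If $M$ is not compact, one uses uniformly small perturbations, chosen as in the
proof of Lemma~\ref{lem:trans} below.)

\smallskip\noindent\textbf{Gromov compactness} (\cite{Fr}; the discs stay in a
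compact set by \cite{Si}). Let $J_k\to J$ in $C^\infty$ be tame structures that agree
outside a compact set. Let $w_k$ be non-constant $J_k$-holomorphic discs of bounded
area with boundary on a closed Lagrangian. After passing to a subsequence, there
are finitely many $J$-curves whose classes add up to $[w_k]$ and whose union is the
Hausdorff limit of the images of the $w_k$. If there is just one such curve and it
is a disc, then the $w_k$ converge to it in $C^\infty$ after reparametrization.

\subsection{Positive almost complex structures in dimension four}

Every $J$-holomorphic sphere that is not constant covers a simple one. The
substitute for discs is the following general theorem.

\begin{thm}[Lazzarini {\cite[Theorem A]{Laz}}]\label{thm:laz}
The class in $H_2(M,L)$ of a non-constant $J$-holomorphic disc is a sum
$\sum m_i[v_i]$, taken over a finite non-empty family of simple $J$-holomorphic
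discs $v_i$ with boundary on $L$, with integers $m_i\ge1$.
\end{thm}

The next lemma is \cite[Lemma 2.2]{Cha15}, adjusted so that $J$ is prescribed on a
ball.

\begin{lem}\label{lem:index}
Let $L$ be a closed orientable Lagrangian surface, let $e\colon B(r')\to M$ be an
embedding relative to $L$, and let $r<r'$. There is a positive $J$ such that $e^*J$
is the standard complex structure on $B(r)$.
\end{lem}

\begin{proof}
Start with a tame $J'$ equal to $e_*i$ on $e(\overline{B(r)})$, and apply
transversality with $U=M\setminus e(\overline{B(r)})$. Every $J$-curve meets $U$.
Otherwise it would have zero area by Stokes' theorem, because the primitive
$\sum x_j\,dy_j$ of $e^*\omega$ vanishes on $e^{-1}(L)\subset\R^2$.

The automorphism groups of the disc and of the sphere have dimensions $3$ and $6$,
and they act freely on simple curves. A simple sphere therefore has $4+\mu\ge6$,
and a simple disc has $2+\mu\ge3$. Since $L$ is orientable, $\mu$ is even. So
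$\mu\ge2$ for all simple curves. By Theorem~\ref{thm:laz} and its analogue for
spheres, $\mu\ge2$ for all $J$-curves.
\end{proof}

\subsection{The perturbed equation}

For the rest of this section $L,J,H,p,R,\epsilon$ are as in
Proposition~\ref{prop:main}. Identify $D\setminus\{\pm1\}$ conformally with the strip
$\R\times[0,1]$, with coordinates $(s,t)$, and let $z_0=(0,0)\in\partial D$. Choose a
smooth function $\beta\colon\R\to[0,1]$ that equals $1$ on $[-R,R]$, vanishes outside
$[-R-1,R+1]$, and is monotone on the two intervals in between. Let $N$ be a
relatively compact open neighbourhood of $L$ and put $Q=(R+1,R+2)\times(0,1)$.

Let $\nu(s,t,x)\in T_xM$ be smooth and zero outside $Q\times N$. Its only purpose is
transversality. For $\tau\in[0,1]$ we consider smooth maps
$u\colon(D,\partial D)\to(M,L)$ satisfying
\begin{equation}\label{eq:main}
\partial_su+J(u)\bigl(\partial_tu-\tau\beta(s)X_t(u)\bigr)=\tau\,\nu(s,t,u).
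\end{equation}
Near $\pm1$ this is the unperturbed Cauchy--Riemann equation. Set
\begin{align*}
\Mm&:=\{(\tau,u)\mid \tau\in[0,1],\ u\text{ solves \eqref{eq:main}},\ u(z_0)=p\},\\
\Mm_0&:=\{(\tau,u)\in\Mm\mid [u]=0\in H_2(M,L)\}.
\end{align*}

\begin{lem}\label{lem:energy}
If $\sup|\nu|$ is small enough, then every solution of \eqref{eq:main} with
$\tau\in[0,1]$ satisfies
\[
0\le E_R(u)\le\omega(u)+\|H\|+\epsilon .
\]
\end{lem}

\begin{proof}
The equation gives $\partial_tu=J\partial_su-\tau J\nu+\tau\beta X_t$, so that
\[
\omega(\partial_su,\partial_tu)
=\omega(\partial_su,J\partial_su-\tau J\nu)+\tau\beta(s)\,\partial_s\bigl(H_t(u)\bigr).
\]
Outside $Q$ the first term is $\omega(\partial_su,J\partial_su)\ge0$. On $Q$, which has
area one, it is at least
\[
c|\partial_su|^2-C|\partial_su||\nu|\ge-C^2|\nu|^2/4c,
\]
where $C$ depends only on $\omega$ and $J$. For small $\nu$, its integral over the
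strip is thus at least $E_R(u)-\epsilon$. The second term integrates by parts to
$-\tau\iint\beta'(s)H_t(u)\,ds\,dt$. This is at least $-\|H\|$, because $\beta$ rises
once from $0$ to $1$ and falls once from $1$ to $0$.
\end{proof}

\begin{lem}\label{lem:trans}
There exist $\nu$, with $\sup|\nu|$ arbitrarily small, such that
\begin{itemize}
\item[(i)] $\mu(u)\ge-1$ for all $(\tau,u)\in\Mm$;
\item[(ii)] $\Mm_0\cap\{\tau<1\}$ is a 1--manifold with exactly one boundary point.
\end{itemize}
\end{lem}

\begin{proof}
Work with maps of class $W^{1,q}$, $q>2$, satisfying $u(z_0)=p$. Solutions are
smooth by elliptic regularity. The linearization $D_u$ of \eqref{eq:main} in the
variable $u$ is a real Cauchy--Riemann operator. It acts on sections that are
tangent to $L$ along $\partial D$ and vanish at $z_0$, so its index is
$(n+\mu(u))-n=\mu(u)$.

Suppose first that $\tau=0$. Then $u$ is $J$-holomorphic, and $\mu(u)\ge0$ since $J$
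is positive. If $[u]=0$, then $u$ has zero area and is the constant map $p$. In that
case $D_u$ is the operator $\bar\partial$ on maps $(D,\partial D)\to(\C^n,\R^n)$
vanishing at $z_0$. It is injective and has index zero, so it is invertible. By the
implicit function theorem, $\Mm_0$ is a half-open interval near $(0,p)$.

Now let $\tau$ range over $(0,\infty)$. Choose smooth fields $\nu_k$, compactly
supported in $Q\times N$, with $\|\nu_k\|_{C^k}\le1$ and with span $C^0$-dense among
all such fields. We take $\nu=\sum a_k\nu_k$ with $a\in\ell^1$; this sum is smooth.
We claim that the linearization of \eqref{eq:main} in $(u,a)$ is onto at every
solution. Its image is closed, since $D_u$ is Fredholm. Let $\eta$ annihilate the
image. Then $D_u^*\eta=0$ in the interior of $D$, and $\eta$ is orthogonal to every
$\nu_k(\cdot,u(\cdot))$. Hence $\eta$ vanishes on the open set $Q\cap u^{-1}(N)$. This
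set is not empty, because $u$ maps two sides of $Q$ into $L$. By unique
continuation $\eta=0$, which proves the claim.

By the Sard--Smale theorem, for generic $a$ the solutions $(\tau,u)$ with $\tau>0$
and $u(z_0)=p$ form a manifold, of dimension $\mu(u)+1$ near $(\tau,u)$. Together
with the case $\tau=0$, this gives (i) and (ii).
\end{proof}

From now on we fix a $\nu$ to which both lemmas apply.

\subsection{Bubbling}

\begin{lem}\label{lem:compact}
Every sequence in $\Mm_0$ has a subsequence $(\tau_k,u_k)$, with $\tau_k\to\tau$, for
which there are a solution $u$ of \eqref{eq:main} with parameter $\tau$ and
$J$-curves $v_1,\dots,v_m$, $m\ge0$, such that
\begin{itemize}
\item[(i)] $[u]+[v_1]+\dots+[v_m]=0$ in $H_2(M,L)$;
\item[(ii)] either $u(z_0)=p$, or some $v_i$ passes through $p$;
\item[(iii)] if $m=0$, then $u_k\to u$ in $C^\infty$.
\end{itemize}
\end{lem}

\begin{proof}
We use Gromov's graph construction. Equation \eqref{eq:main} reads
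$\partial_su+J\partial_tu=\tau V$, where $V=\beta JX_t+\nu$ is compactly supported in
$(D\setminus\{\pm1\})\times M$. Extend $V$ slightly across $\partial D$, keeping its
support compact. Define $\tilde J_\tau$ on $\C\times M$ to be $i\oplus J$ away from
this support, and near the support by
\[
\tilde J_\tau|_{TM}=J,\qquad\tilde J_\tau(\partial_s+\tau V)=\partial_t .
\]
Then $u$ solves \eqref{eq:main} if and only if its graph is
$\tilde J_\tau$-holomorphic, and the projection to $\C$ is holomorphic. For large
$K$, the form $K\,dx\wedge dy\oplus\omega$ tames $\tilde J_\tau$ for all
$\tau\in[0,1]$. The graphs of the $u_k$ have area $K\pi$ and boundary on the
Lagrangian $\partial D\times L$, so Gromov compactness applies to them.

The limit curves project holomorphically to $D$, with non-negative degrees that add
up to one. Exactly one of them therefore has degree one, and after
reparametrization it is the graph of a solution $u$. The others have constant
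projection, so they are $J$-curves $v_i$ in fibres $\{z\}\times M$. This gives (i).
All the graphs contain $(z_0,p)$, hence so does their Hausdorff limit, which gives
(ii). If $m=0$, the graphs converge in $C^\infty$ after reparametrization.
Projecting to $D$ shows that the reparametrizations tend to the identity, and (iii)
follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
If $\Mm_0$ contains a point $(1,u)$, then the restriction of $u$ to
$[-R,R]\times[0,1]$ satisfies (b), by Lemma~\ref{lem:energy}.

Otherwise $\Mm_0$ is a 1--manifold with exactly one boundary point, so it is not
compact. Apply Lemma~\ref{lem:compact} to a sequence with no convergent
subsequence. Then $m\ge1$, and since $J$ is positive,
\[
\mu(u)=-\sum_j\mu(v_j)\le-2 .
\]
By Lemma~\ref{lem:trans}(i), the pair $(\tau,u)$ does not belong to $\Mm$, which
means that $u(z_0)\ne p$. So some $v_i$ passes through $p$. By
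Lemma~\ref{lem:energy},
\[
\omega(v_i)\le\sum_j\omega(v_j)=-\omega(u)\le\|H\|+\epsilon ,
\]
and (a) holds.
\end{proof}

\section{Uniruling and the proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{thm}\label{thm:uniruling}
Let $L$ be a closed Lagrangian in a tame symplectic manifold, let $J$ be positive,
and let $A>E(L)$. Then every point of $L$ lies on a $J$-curve of area at most $A$.
\end{thm}

\begin{proof}
Choose $H$ displacing $L$ and $\epsilon>0$ with $\|H\|+\epsilon\le A$. It suffices to
rule out case (b) of Proposition~\ref{prop:main} for large $R$. Let $u$ be as in
(b). For each $s$, the path $t\mapsto(\phi^t_H)^{-1}(u(s,t))$ joins $L$ to
$(\phi^1_H)^{-1}(L)$. These two sets are compact and disjoint, so they lie at a
distance $\delta>0$. The velocity of the path is
\[
d(\phi^t_H)^{-1}\bigl(\partial_tu-X_t(u)\bigr)=d(\phi^t_H)^{-1}(J\partial_su),
\]
whose norm is at most $C|\partial_su|$, with $C$ depending only on $H$ and $J$. Hence
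$\int_0^1|\partial_su|^2\,dt\ge\delta^2/C^2$ for every $s$, and
$E_R(u)\ge2Rc\,\delta^2/C^2$. This exceeds $A$ when $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $E(L)<\infty$. Let $e\colon B(r')\to M$ be an embedding relative to
$L$, let $r<r'$ and let $A>E(L)$. Take $J$ as in Lemma~\ref{lem:index}. By
Theorem~\ref{thm:uniruling}, there is a $J$-curve $v$ through $e(0)$ with
$\omega(v)\le A$.

We finish with the reflection argument of Barraud--Cornea \cite{BC07}. Put
$S=v^{-1}(e(B(r)))$. The map $f=e^{-1}\circ v\colon S\to B(r)$ is proper and
holomorphic, and it is non-constant on each component of $S$. It takes the boundary
of $S$, which is $S\cap\partial D$ for a disc and is empty for a sphere, into $\R^2$.
Schwarz reflection extends $f$ to a proper holomorphic map from the double of $S$
to $B(r)$. This map passes through $0$ and has twice the area of $f$. By Lelong's
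inequality \cite[\S15]{Chi}, a proper holomorphic curve through the centre of
$B(r)$ has area at least $\pi r^2$. Therefore
\[
\pi r^2\le2\int_Sv^*\omega\le2\,\omega(v)\le2A .
\]
Letting $r\to r'$ and $A\to E(L)$ gives $w_G(L)\le2E(L)$.
\end{proof}

\begin{rem}
Charette's uniruling theorem \cite[Theorem 3.1]{Cha15} also allows Hamiltonians
that do not displace $L$, and paths $\{J_t\}$ of regular structures.
Theorem~\ref{thm:main} needs neither, but the method applies to both. If every
$J_t$ is positive, replace $J$ in \eqref{eq:main} by $J_{\tau\beta(s)t}$. Each bubble
is then a $J_t$-curve for some $t$, a bubble over $z_0$ is a $J_0$-curve, and the
proof of Proposition~\ref{prop:main} is otherwise unchanged. Take $R=k$ and
$\epsilon=1/k$, and let $k\to\infty$ as in \cite[\S4]{Oh18}. The limit gives a
$J_0$-curve or a Floer strip through $p$, of energy at most $\|H\|$. The strip is
not stationary if $\phi^1_H(p)\notin L$. We make no claim about the bound on the
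Maslov index that is also stated in that theorem.
\end{rem}

\end{document}
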